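# Shear viscosity from bounded Helfand moments in the periodic Lennard-Jones fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the shear viscosity of a periodic system follows from snapshots of positions and momenta, without forces or time integrals. Helfand's original moment is evaluated in two cells shifted by half a period. Minus the covariance of the two displacements equals the mean-square displacement of the Viscardy–Servantie–Gaspard moment, plus a static elastic term, up to an error exponentially small in the ratio of cell size to time. This is proved for Newtonian Lennard-Jones dynamics at every density and temperature. We then prove that the mean-square displacement per unit volume of a three-dimensional fluid is unbounded in the thermodynamic limit: its running maximum grows at least as $t^{2/7-\varepsilon}$. Consequently, an isotropic fluid whose stress autocorrelation has a non-negative tail has a strictly positive viscosity.

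## I. Introduction

Equilibrium fluctuations determine the transport coefficients in two ways. The formulas of Green and Kubo [1] use the autocorrelation of a flux. Those of Helfand [2], modeled on Einstein's theory of Brownian motion, use the displacement of a moment. For the shear viscosity this moment is $\sum_a p_{ax}y_a$, which depends only on the instantaneous state and contains no force.

In a periodic cell the coordinate $y_a$ is not single-valued, and this simplicity is lost. Alder, Gass and Wainwright [3] therefore integrated the flux in time, and the analyses of the nineties concluded that Helfand's own expression cannot be used [4]. Extending work on hard disks [5], Viscardy, Servantie and Gaspard [6] added two terms to it: a sum over past boundary crossings, and a time integral of the forces acting across the boundary. Their moment reproduced the Green–Kubo viscosity of the Lennard-Jones fluid. Later Einstein–Helfand methods also accumulate a flux along the trajectory [7,8].

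Two questions remain. First, the corrected moment is identically the time integral of the flux, so it requires the pair forces at every step. Can functions of the state do the same job? Second, the added terms allow the moment to grow, but the Einstein relation only shows that the viscosity is non-negative. Can the growth be proved?

The purpose of this paper is to answer both questions affirmatively. We assume neither ergodicity, nor decay of correlations, nor low density. The growth that we prove is a power law slower than the expected linear one. No simulation is reported.

Section II fixes the model. Section III presents the new Einstein relation, and Section IV compares it with earlier work. Section V gives the lower bound on the growth, and Section VI concludes. The proofs are in the appendices.

## II. Einstein–Helfand formula

We consider $N=nV$ particles in a periodic cube of volume $V=L^3$, with Hamiltonian

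$$H=\sum_a \frac{\mathbf p_a^2}{2}+\frac12\sum_{a\ne b}u(r_{ab}).$$

Here $\mathbf r_{ab}$ is the minimum-image separation. The potential $u$ is the 12–6 Lennard-Jones potential, switched off smoothly so that it vanishes for $r\ge r_c$. The units are $m=\sigma=k_{\rm B}T=1$.

Initial conditions are canonical and the evolution is Newtonian. We write $\Delta_tA=A(t)-A(0)$. The side $L$ is always large, and $C,c,q$ denote positive constants independent of $L$ and $t$, which may change from line to line.

The flux and the moment $G^{(\eta)}$ of Ref. [6] satisfy

$$J=\sum_a p_{ax}p_{ay}+\frac12\sum_{a\neq b}F_x(\mathbf r_{ab})\,y_{ab},\qquad \Delta_tG^{(\eta)}=\int_0^tJ(s)\,ds. \tag{1}$$

The viscosity is

$$\eta=\lim_{t\to\infty}\lim_{L\to\infty}\frac{M_L(t)}{t},\qquad M_L(t)=\frac{1}{2V}\big\langle(\Delta_tG^{(\eta)})^2\big\rangle, \tag{2}$$

whenever the limits exist. We also need the static shear modulus [9],

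$$\mu_L=\mu^{\rm B}_L-\frac{\langle J^2\rangle}{V},\qquad \mu_L^{\rm B}=n+\frac1{2V}\Big\langle\sum_{a\ne b}y_{ab}^2\,\partial_x^2u(r_{ab})\Big\rangle . \tag{3}$$

It is the second derivative of the free energy density with respect to a shear of the cell. A fluid is a state whose static shear moduli vanish as $L\to\infty$.

## III. Bounded Helfand moments in periodic systems

Let $G_1$ be Helfand's original moment with $y_a$ taken in $[0,L)$. Let $G_2$ be the same moment with $y_a$ taken in $[-L/2,L/2)$. More generally, let

$$G_i=\sum_ap_{ax}\,f_i(y_a),\qquad f_i'=1-L\theta_i\qquad(i=1,2), \tag{4}$$

where $\theta_1,\theta_2$ are probability distributions on the circle $y \bmod L$ whose supports are at least $L/4$ apart. The profiles $f_i$ are periodic, and two Dirac masses give the sawtooth profiles just described. Define

$$X_L(t)=-\frac1{2V}\big\langle\Delta_tG_1\,\Delta_tG_2\big\rangle . \tag{5}$$

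**Theorem 1.** *At every density and temperature, for $0\le t\le L$,*

$$\Big|X_L(t)-M_L(t)-\tfrac12\mu_Lt^2\Big|\le CL^q\,e^{-cL/(1+t)} . \tag{6}$$

To see the origin of the minus sign, introduce the Irving–Kirkwood flux [10] weighted by a periodic function $h$:

$$J[h]=\sum_ah(\mathbf r_a)p_{ax}p_{ay}+\frac12\sum_{a\ne b}F_x(\mathbf r_{ab})\,y_{ab}\int_0^1h(\mathbf r_b+\xi\mathbf r_{ab})\,d\xi .$$

Newton's equations give $\dot G_i=J[f_i']=J-J[L\theta_i]$. The function $L\theta_i$ has spatial mean one, so translation invariance implies $\langle J(t)J[L\theta_i]\rangle=\langle J(t)J\rangle$. Hence

$$\langle\dot G_1(t)\dot G_2\rangle=-\langle J(t)J\rangle+\big\langle J[L\theta_1](t)\,J[L\theta_2]\big\rangle . \tag{7}$$

The last term correlates the fluxes through two distant boundaries. We prove that it keeps its initial value until a signal can travel between them, and that this value is $-V\mu_L$ (Appendices A and B).

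The elastic term can be eliminated with a third snapshot. Put $\Delta_t^2G=G(2t)-2G(t)+G(0)$. Stationarity gives

$$-\frac1{2V}\langle\Delta^2_tG_1\,\Delta^2_tG_2\rangle=4X_L(t)-X_L(2t),$$

in which terms proportional to $t^2$ cancel. Restoring $k_{\rm B}T$, we obtain the new Einstein relation.

**Corollary 1.** *If the viscosity (2) exists and is finite, then*

$$\eta=-\lim_{t\to\infty}\lim_{L\to\infty}\frac{\langle\Delta^2_tG_1\,\Delta^2_tG_2\rangle}{4k_{\rm B}TVt}. \tag{8}$$

*If moreover $\mu_L\to0$, two snapshots suffice:*

$$\eta=-\lim_{t\to\infty}\lim_{L\to\infty}\frac{\langle\Delta_tG_1\,\Delta_tG_2\rangle}{2k_{\rm B}TVt}. \tag{9}$$

## IV. Discussion

### A. Boundedness and the long-time limit

The objection of Ref. [4] is that the variance of a state function saturates in a finite cell. Grasselli and Baroni [11] similarly stress that correlations at the smallest wave vector converge to the Green–Kubo integrand only non-uniformly in time. Both remarks are correct, and $X_L$ also saturates.

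Theorem 1 shows that a long interval is nevertheless available. For $t\ll L/\ln L$, the error is smaller than every inverse power of $L$. We have not evaluated the constants. In particular, the theorem guarantees nothing when $t$ is comparable to $L$, as in the fits of Ref. [6].

### B. Other methods based on densities

The link between viscosity and the second spatial moment of the momentum correlation goes back to Helfand [2]. Transverse-current methods [12], like their analog for heat [13], exploit it in Fourier space and extrapolate to zero wave number with a fitted form. Equation (6) needs no such fit.

The use of two moments matters. For free particles, a single profile $f$ with Fourier coefficients $\hat f_k$ has mean-square displacement $2N\sum_k|\hat f_k|^2(1-e^{-k^2t^2/2})$. For $t\le L$, this falls short of $Nt^2\sum_kk^2|\hat f_k|^2$ by a relative amount at least $ct^2/L^2$, whatever the profile.

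Smith, Dini and Heyes [14] recently studied the spreading of stress correlations numerically and proposed to truncate them in space. Their method still requires the local stresses. The term $\mu_L$ in Eq. (6) agrees with the known difference between the relaxation modulus and the stress autocorrelation at fixed strain [15].

### C. Statistical error

Sharp boundaries are noisy, so smooth profiles $\theta_i(y)=L^{-1}\vartheta_i(y/L)$ are preferable. For these, Eq. (A2) below bounds the standard deviation of one sample of $\Delta_tG_1\Delta_tG_2/2V$ by $Ct^2$, independently of $L$. At fixed time and accuracy, the required number of independent samples therefore stays bounded as the cell grows.

## V. Growth of the Helfand moment

A cubic cell has two independent shear orientations. Let $\tilde M_L$ and $\tilde\mu_L$ be defined by Eqs. (1)–(3) with the axes $x,y$ rotated by $45^\circ$, and put

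$$\mathcal M_L(t)=M_L(t)+\tilde M_L(t)+\big(|\mu_L|+|\tilde\mu_L|\big)t^2 .$$

**Theorem 2.** *Fix any density and temperature, $0\le\alpha<3-\sqrt7$ and $\varepsilon>0$. For all sufficiently large $\tau$ and all $L\ge\tau^4$,*

$$\max_{1\le t\le\tau}\frac{\mathcal M_L(t)}{t^\alpha}\ \ge\ \tau^{\frac{\alpha^2-6\alpha+2}{7-\alpha}-\varepsilon}. \tag{10}$$

Thus a system without shear rigidity must have a growing Helfand moment. The proof, in Appendix C, runs as follows. If the moment grows slowly, Theorem 1 forces large vortices to be long-lived. By Galilean invariance such vortices carry a shear stress, which in turn makes the moment grow.

**Corollary 2.** *Consider an isotropic fluid, in the sense that $\mu_L,\tilde\mu_L\to0$ and that $\langle J(t)J\rangle/V$ tends to the same function $\mathcal C(t)$ for both orientations. Then $M=\lim M_L$ satisfies*

$$\max_{t\le\tau}M(t)\ge\tau^{2/7-\varepsilon}\ \ (\tau\text{ large}),\qquad \limsup_{t\to\infty}\frac{M(t)}{t^\alpha}=\infty\ \ (\alpha<3-\sqrt7). \tag{11}$$

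*If in addition $\mathcal C(t)\ge-Ct^{-p}$ at long times for some $p>\sqrt7-1$, then $0<\eta\le\infty$.*

*Proof.* The modulus $\mu_L^{\rm B}$ is bounded by Lemma 1 below, so Eq. (3) bounds the autocorrelations uniformly. Hence $M_L$ and $\tilde M_L$ converge locally uniformly, and Eq. (10) gives Eq. (11).

For the last claim we may take $p<2$. The integral $\eta=\int_0^\infty\mathcal C$ exists in $(-\infty,\infty]$. If $\eta\le0$, then $\dot M(t)=\eta-\int_t^\infty\mathcal C\le Ct^{1-p}$. This gives $M(t)\le Ct^{2-p}$ with $2-p<3-\sqrt7$, contradicting Eq. (11). ∎

The last hypothesis holds for any non-negative tail, such as the one predicted by mode coupling [16].

The physical mechanism is that of Ref. [16], and it has been used to bound the viscosity within fluctuating hydrodynamics [17]. Microscopic bounds from quadratic charges were introduced by Prosen [18] and developed by Doyon [19], mainly in one dimension. In three dimensions, that argument with a ballistic light cone gives only a bound of order $t^2/t^3$. Doyon's stronger inequality assumes clustering of dynamical three-point functions. To our knowledge, Theorem 2 is the first growth bound derived from Newton's equations for an interacting bulk fluid in three dimensions at arbitrary fixed density.

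## VI. Conclusions

The history-dependent terms of Ref. [6] can be dispensed with. Two shifted copies of Helfand's original moment contain the same information, up to an exponentially small error. This identity also yields a power-law lower bound on the growth of the moment. Linear growth without a hypothesis on the tail, and finiteness of $\eta$, are not proved here.

Equation (8) extends to the other coefficients. Replace $p_{ax}$ in Eq. (4) by $p_{ay}$, or by the particle energy $\mathbf p_a^2/2+\frac12\sum_{b\ne a}u(r_{ab})$. The weighted flux is again a sum of one- and two-particle terms with polynomial bounds, so Eq. (7) and Lemmas 2 and 3 hold with the same proofs. The second difference removes the static term, as well as any constant of motion subtracted from the flux. The right-hand side of Eq. (8) then equals $\zeta+\frac43\eta$, where $\zeta$ is the bulk viscosity, or $T$ times the thermal conductivity, whenever these exist.

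## Appendix A: Locality of the equilibrium dynamics

We write $\|\cdot\|_p$ for the canonical $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. The distance from particle $a$ to its nearest neighbor is $\delta_a$.

### 1. Static estimates

**Lemma 1.** *A given unit ball contains a particle with $\delta_a\le\delta$ with probability at most $Ce^{-c\delta^{-12}}$.*

*Proof.* Fix the particles $b\neq a$ and let $U_a(\mathbf r)=\sum_{b\ne a}u(|\mathbf r-\mathbf r_b|)$. Choose $\delta_*$ with $\frac43\pi n\delta_*^3=\frac12$. The points farther than $\delta_*$ from all these particles fill a volume at least $V/2$, on which the integral of $U_a$ is at most $CV$. Jensen's inequality gives $\int e^{-U_a}\ge cV$. The conditional density of $\mathbf r_a$ is therefore at most $Ce^{-U_a}/V$.

Center the ball at the origin, and let $a$ maximize $\delta_a^{-12}/(1+|\mathbf r_a|)$. On the event considered, the maximum is at least $\delta^{-12}/2$. Every $b$ within $r_c$ of $a$ has $\delta_b\ge c\delta_a$, so there are at most $C\delta_a^{-3}$ such particles. For small $\delta$,

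$$U_a(\mathbf r_a)\ge c\delta_a^{-12}-C\delta_a^{-3}\ge c\delta^{-12}(1+|\mathbf r_a|).$$

Summing over $a$ bounds the probability by $Cn\int e^{-c\delta^{-12}(1+|\mathbf r|)}d\mathbf r$. ∎

Consequently, the number of particles in a unit ball, their momenta and their inverse nearest-neighbor distances have all moments bounded uniformly in $L$.

For a smooth periodic vector field $\boldsymbol\phi$, let $A=\sum_a\boldsymbol\phi(\mathbf r_a)\cdot\mathbf p_a$ and let $D=\{\,\cdot\,,A\}$ be the Poisson bracket with $A$. Then $DH=-\dot A$, and integration by parts gives the classical Kubo–Martin–Schwinger identity [20]

$$\langle Y\,DH\rangle=\langle DY\rangle . \tag{A1}$$

Taking $Y=(DH)^3$ and using the Cauchy–Schwarz inequality, we find

$$\|\dot A\|_4^2\le3\|D^2H\|\le CV\big(\sup|\nabla\boldsymbol\phi|^2+\sup|\boldsymbol\phi|\,\sup|\nabla\nabla\boldsymbol\phi|\big). \tag{A2}$$

Indeed, $|D^2H|$ is at most a constant times the last bracket times $\sum_a\mathbf p_a^2+\sum_{r_{ab}<r_c}r_{ab}^{-12}$.

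### 2. Propagation

Consider observables of three types: $\sum_a\boldsymbol\phi(\mathbf r_a)\cdot\mathbf p_a$, products of two such sums, and $J[h]$. Their test functions and the gradients of these are bounded by $\Lambda\ge1$.

An observable is *localized in* a set $S$ if $S$ contains the $(r_c+1)$-neighborhood of the supports of its test functions. Then $\|A\|_4+\|\dot A\|\le C(\Lambda|S|)^2$, where $|S|$ is the volume. Let $S_R$ be the $R$-neighborhood of $S$, with $R\ge1$. We write $\langle\,\cdot\,|S_R\rangle$ for the average conditioned on the labels, positions and momenta of the particles initially in $S_R$.

The next lemma adapts the stationarity and iteration arguments of Refs. [21,22].

**Lemma 2.** *If $A$ is localized in $S$, then*

$$\big\|A(t)-\langle A(t)|S_R\rangle\big\|\le C(\Lambda|S_R|)^qe^{-cR/(1+|t|)} .$$

*Proof.* By time reversal take $t\ge0$. Put $E=R/[C_0(1+t)]$, with $C_0$ a large constant. We may assume that $E$ is large and that $S_R$ is not the whole cell, since otherwise the bound is trivial. Then $t,E\le R\le C|S_R|$.

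Call a trajectory *regular* if, throughout $[0,t]$, every particle in $S_R$ has $|\mathbf p_a|\le v=E^{1/2}$ and $\delta_a\ge\delta=E^{-1/12}$. Let $\omega\ge0$ be 1-Lipschitz, equal to 1 on $S_R$ and to 0 outside $S_{R+1}$. Let $\varrho$ increase smoothly from 0 on $[0,\frac12]$ to 1 on $[1,\infty)$. Put

$$Y=\sum_a\omega(\mathbf r_a)\Big[\varrho(|\mathbf p_a|/v)+\sum_{b\ne a}\varrho(\delta/r_{ab})\Big].$$

On an irregular trajectory $Y$ reaches 1. By stationarity, this has probability at most $\langle Y\rangle+t\langle|\dot Y|\rangle$. By Lemma 1 and the Maxwell distribution, $Y$ and $\dot Y$ have norm at most $C|S_R|$ and vanish outside an event of probability $C|S_R|e^{-cE}$. Irregular trajectories thus have probability at most $C|S_R|^qe^{-cE}$.

Now draw two initial states that agree in $S_R$ and are conditionally independent outside it. Both are canonical, and the norm to be estimated equals $\|A(t)-A'(t)\|/\sqrt2$. Hölder's inequality handles the event that one of the two trajectories is irregular.

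Suppose that both are regular, and put

$$d_a(s)=\min\Big\{1,\ \max_{s'\le s}|\mathbf r_a(s')-\mathbf r_a'(s')|\Big\}.$$

Let $I_j(s)$ be the set of particles whose distance from $S$ at time $s$, in at least one copy, is less than $R-vs-j(r_c+1)$. Let $\bar d_j(s)$ be the maximum of $d_a(s)$ over $I_j(s)$. The speed bound gives $I_j(s)\subset I_j(s')$ for $s'\le s$. In particular, these particles have identical initial data in the two copies.

If $a\in I_j(s)$ with $j\ge1$ and $d_a(s)<1$, every particle interacting with $a$ in either copy belongs to $I_{j-1}(s)$. There are at most $C\delta^{-3}$ of them, and each pair force differs between the copies by at most $C\delta^{-14}(d_a+d_b)$. The total forces on $a$ therefore differ by at most $\lambda\bar d_{j-1}(s)$, where $\lambda=C\delta^{-17}\le CE^2$. Integrating twice, up to the time at which $d_a$ reaches 1 if it does, gives

$$\bar d_j(s)\le\lambda\int_0^s(s-s')\,\bar d_{j-1}(s')\,ds',\qquad\text{hence}\qquad \bar d_j(s)\le\frac{(\lambda s^2)^j}{(2j)!}.$$

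Take $j=\lfloor R/(4r_c+4)\rfloor$. Since $\sqrt\lambda\,t\le CR/C_0$, a large $C_0$ gives $\bar d_{j-1},\bar d_j\le e^{-cR}$ on $[0,t]$. Since $vt\le R/C_0$, every particle lying in $S$ at time $t$ in either copy belongs to $I_j(t)$. Its position and momentum then differ between the copies by at most $(1+\lambda t)e^{-cR}$. By regularity, $|A(t)-A'(t)|\le C(\Lambda|S_R|)^qe^{-cR}$. ∎

**Lemma 3.** *If, in addition, $B$ is localized in a set $S'$ disjoint from $S_R$, then*

$$|\langle A(t)B\rangle-\langle AB\rangle|\le C\big[\Lambda(|S_R|+|S'|)\big]^qe^{-cR/(1+|t|)} .$$

*The same bound holds for $|\langle\Delta_tA\,\Delta_tB\rangle|$.*

*Proof.* Let $\mathcal L_a=\mathbf p_a\cdot\partial_{\mathbf r_a}+\mathbf F_a\cdot\partial_{\mathbf p_a}$. Let $B_a$ be $B$ minus its value with particle $a$ deleted, so that $\dot B=\sum_a\mathcal L_aB_a$.

The function $B_a$ vanishes unless $\mathbf r_a\in S'$, and there $Y=\langle A(t)|S_R\rangle$ does not depend on $(\mathbf r_a,\mathbf p_a)$. The vector field $\mathcal L_a$ is divergence-free and annihilates $H$. Integration over $(\mathbf r_a,\mathbf p_a)$ therefore gives $\langle Y\dot B\rangle=0$, and

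$$\frac{d}{dt}\langle A(t)B\rangle=-\big\langle[A(t)-Y]\,\dot B\big\rangle .$$

Apply Lemma 2 and integrate; the case $|t|>R$ is trivial. Finally, $\langle\Delta_tA\,\Delta_tB\rangle=2\langle AB\rangle-\langle A(t)B\rangle-\langle A(-t)B\rangle$. ∎

The static correlation $\langle AB\rangle$ need not be small. This is why no assumption on the phase is required.

## Appendix B: Proof of Theorem 1

First let the $\theta_i$ be smooth, with supports at least $L/5$ apart. Equation (A1), with $D_i=\{\,\cdot\,,G_i\}$, gives $\langle\dot G_1\dot G_2\rangle=\langle D_1D_2H\rangle$, where

$$D_1D_2H=\sum_af_1'(y_a)f_2'(y_a)\,p_{ax}^2+\frac12\sum_{a\ne b}\partial_x^2u(r_{ab})\prod_{i=1,2}\big[f_i(y_a)-f_i(y_b)\big].$$

For $|y-y'|\le r_c$, the mean of $f_1'(y+\xi)f_2'(y'+\xi)$ over translations $\xi$ is $1-1-1+0=-1$. Writing each difference $f_i(y_a)-f_i(y_b)$ as an integral of $f_i'$, we obtain $\langle\dot G_1\dot G_2\rangle=-V\mu_L^{\rm B}$. By Eq. (3), the last term of Eq. (7) equals $-V\mu_L$ at $t=0$.

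Lemma 3, with $R=L/10$, now gives

$$\big|\langle\dot G_1(t)\dot G_2\rangle+\langle J(t)J\rangle+V\mu_L\big|\le C(\Lambda L)^qe^{-cL/(1+|t|)} .$$

Two time integrations yield Eq. (6) with an extra factor $\Lambda^q$.

For general $\theta_i$, convolve with a smooth bump of width $\rho\le1$, so that $\Lambda\le CL\rho^{-2}$. Constants added to $f_i$ do not affect $\Delta_tG_i$, so we may take $|f_i|\le L$ and $\|G_i\|\le L\sqrt N$. The total variation of $f_i$ is at most $2L$, so smoothing changes $G_i$ by at most $C(NL\rho)^{1/2}$ in norm. Choosing $\rho=e^{-c'L/(1+t)}$ with $c'$ small proves Eq. (6). ∎

The proof also applies to the rotated axes, with the period of $y$ replaced by $L/\sqrt2$.

## Appendix C: Proof of Theorem 2

Put

$$\beta=2-\alpha\in(1,2],\qquad \mathcal A=1+\max_{1\le t\le\tau}\frac{\mathcal M_L(t)}{t^{\alpha}},\qquad \ell=(\mathcal A\tau^2)^{1/(2+\beta)}. \tag{C1}$$

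We may assume $\mathcal A\le\tau$, since otherwise there is nothing to prove. Then $\tau^{1/2}\le\ell\le\tau$.

We write $Y\prec Y'$ if $Y\le C_\varepsilon\tau^\varepsilon Y'$ for every $\varepsilon>0$, uniformly in $L\ge\tau^4$ and in the times and wave vectors involved. A term is *negligible* if it is smaller than every inverse power of $\tau$.

### 1. Lifetime of transverse momentum

Let $\chi\ge0$ be smooth, radial, of unit integral and supported in the unit ball. For $1\le s\le\tau$ define

$$\mathbf g(\mathbf r)=\sum_a\mathbf p_a\chi(\mathbf r_a-\mathbf r),\qquad \Gamma_{ij}(\mathbf r,s)=\langle\Delta_sg_i(\mathbf r)\,\Delta_sg_j(0)\rangle .$$

The function $\Gamma$ is bounded. By Lemma 3, it is also at most $C(1+r)^qe^{-cr/s}$. The region $r>s\tau^\varepsilon$ thus contributes negligibly to its spatial moments.

For a unit vector $\mathbf e$ and any $\mathbf k\in\mathbb R^3$, put

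$$\Phi(\mathbf k,s)=\int_{[-L/2,L/2]^3}\cos(\mathbf k\cdot\mathbf r)\ \mathbf e\cdot\Gamma(\mathbf r,s)\,\mathbf e\ d\mathbf r .$$

On the reciprocal lattice, $\Phi=V^{-1}\|\mathbf e\cdot\Delta_s\hat{\mathbf g}(\mathbf k)\|^2$. There, Eq. (A2) gives $\Phi\le Ck^2s^2$, and the triangle inequality gives $\Phi(\mathbf k,js)\le j^2\Phi(\mathbf k,s)$ for integers $j\geq1$. Moving any $\mathbf k$ to the nearest lattice point changes $\Phi$ by an amount $\prec s^4/L\le s^2\tau^{-2}$.

Now take $\mathbf k=\kappa\boldsymbol\nu$, with $\boldsymbol\nu$ a unit vector orthogonal to $\mathbf e$, and put $w(\kappa,s)=|\Phi|/s^2$. We have shown that

$$w(\kappa,s)\prec\kappa^2+\tau^{-2},\qquad w(\kappa,js)\prec w(\kappa,s)+\tau^{-2}\quad(js\le\tau). \tag{C2}$$

The function $\Phi$ is even in $\kappa$, and it vanishes at $\kappa=0$ by momentum conservation. We claim that

$$|\partial_\kappa^2\Phi(0,s)|\le C\mathcal As^{2-\beta}. \tag{C3}$$

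For $\mathbf e=\hat{\mathbf x}$ and $\boldsymbol\nu=\hat{\mathbf y}$, apply Theorem 1 to $G_i=\int g_x(\mathbf r)f_i(y)\,d\mathbf r$ with the two sawtooth profiles. These moments have the form (4), with profiles smoothed by $\chi$. The mean of $f_1(y+\xi)f_2(\xi)$ over $\xi$ is a constant plus $y^2/2$ for $|y|<L/2$. Hence

$$X_L(s)=-\tfrac14\int y^2\,\Gamma_{xx}\,d\mathbf r=\tfrac14\,\partial_\kappa^2\Phi(0,s),$$

and Eq. (C3) follows from Eq. (6). The same holds for the rotated axes, up to a negligible contribution from distances of order $L$.

For general directions, cubic symmetry makes $\partial_\kappa^2\Phi(0,s)$ an affine function of $\sum_ie_i^2\nu_i^2\in[0,1]$. Our two orientations give the values $0$ and $\frac12$ of this variable. This proves Eq. (C3).

Next we prove that

$$w(\kappa,s)\prec\mathcal A\kappa^2\big(s^{-\gamma}+|\kappa|^\gamma\big)+\tau^{-2} \tag{C4}$$

holds with $\gamma=\beta$. It holds with $\gamma=0$ by Eq. (C2). Assume it for some $\gamma<\beta$.

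Let $\Psi$ be an even Schwartz function with $\int\Psi(\xi)e^{i\xi z}d\xi=z^4$ for $|z|\le1$, and put $\rho=s\tau^\varepsilon$. The decay of $\Gamma$ gives, up to a negligible term,

$$\partial_\kappa^4\Phi(\kappa,s)=\rho^4\int\Psi(\xi)\,\Phi(\kappa+\xi/\rho,s)\,d\xi .$$

For $|\kappa|s\le1$, the hypothesis therefore gives $|\partial_\kappa^4\Phi|\prec s^6(\mathcal As^{-2-\gamma}+\tau^{-2})$. Taylor's formula and Eq. (C3) yield

$$w(\kappa,s)\prec\mathcal A\kappa^2\big(s^{-\beta}+\kappa^2s^{2-\gamma}\big)+\tau^{-2}\qquad(|\kappa|s\le1). \tag{C5}$$

Put $s_\kappa=|\kappa|^{-2/(2+\beta-\gamma)}$ and $\gamma'=2\beta/(2+\beta-\gamma)$. There are three cases.

- If $s_\kappa<2$, then $|\kappa|$ is bounded below, and Eq. (C2) gives Eq. (C4) with exponent $\gamma'$.
- If $s_\kappa\ge2$ and $s\le s_\kappa$, then $|\kappa|s\le1$, and the bracket in Eq. (C5) is at most $2s^{-\beta}$.
- If $s>s_\kappa\ge2$, choose an integer $j$ with $s/j\in[s_\kappa/2,s_\kappa]$. Equation (C2) and the previous case give $w\prec\mathcal A|\kappa|^{2+\gamma'}+\tau^{-2}$.

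Since $\gamma'<\beta$, Eq. (C4) holds with $\gamma'$ in every case. Moreover,

$$\gamma'-\gamma=\frac{(2-\gamma)(\beta-\gamma)}{2+\beta-\gamma},$$

so the iterates increase to $\beta$. For $1\le s\le\tau$ we have $s^{-\gamma}+|\kappa|^\gamma\le2\tau^{\beta-\gamma}(s^{-\beta}+|\kappa|^\beta)$. For each $\varepsilon$, finitely many iterations therefore give Eq. (C4) with $\gamma=\beta$.

### 2. A slow quadratic observable

Let $\boldsymbol\phi=(\partial_y\chi,-\partial_x\chi,0)$. Let $\boldsymbol\psi$ be the curl of $\omega(\mathbf r)\,xy\,\hat{\mathbf z}$, where $\omega$ is smooth, equal to 1 for $r\le3$ and to 0 for $r\ge4$. Both fields are divergence-free, and $\boldsymbol\psi=(x,-y,0)$ for $r\le3$. Define

$$g_\phi(\mathbf r)=\int\boldsymbol\phi\Big(\frac{\mathbf r'-\mathbf r}{\ell}\Big)\cdot\mathbf g(\mathbf r')\,d\mathbf r',\qquad Q=\ell^{-3}\int g_\phi(\mathbf r)\,g_\psi(\mathbf r)\,d\mathbf r,$$

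with $g_\psi$ defined in the same way.

Then $Q=\sum_{a,b}\mathbf p_a\cdot K(\mathbf r_{ab})\mathbf p_b$, with a bounded kernel of range $C\ell$. For $|\mathbf z|\le2$, the matrix $\int\phi_i(\mathbf r)\psi_j(\mathbf r+\mathbf z)\,d\mathbf r$ has $xy$ and $yx$ entries equal to 1, and all other entries zero. Hence

$$\mathbf p\cdot K(\mathbf r)\,\mathbf p'=p_xp_y'+p_yp_x'\qquad(r\le\ell). \tag{C6}$$

Averaging first over the Gaussian momenta gives $\langle Q\rangle=0$ and $\|Q\|^2\le CV\ell^3$.

Fix $0<\varepsilon_0<\frac14$. Choose $s_0\in(\frac12\ell\tau^{-\varepsilon_0},\,\ell\tau^{-\varepsilon_0}]$ such that $\tau/s_0$ is a power of 2. Different wave vectors are uncorrelated, and $g_\phi$ contains only transverse components. Parseval's identity and Eqs. (C4) and (C1) give

$$\|\Delta_{s_0}g_\phi\|^2\prec\ell^3s_0^2\big(\mathcal A\ell^{-2}s_0^{-\beta}+\tau^{-2}\big)\le C\tau^{2\varepsilon_0}\ell^3(s_0/\tau)^2,$$

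and likewise for $g_\psi$.

Given the positions, $g_\phi$ and $g_\psi$ are Gaussian, so all their $L^p$ norms are $O(\ell^{3/2})$. They exceed $\tau^\varepsilon\ell^{3/2}$ only with negligible probability. Therefore

$$\|\Delta_{s_0}(g_\phi g_\psi)\|^2\prec\tau^{2\varepsilon_0}\ell^6(s_0/\tau)^2 .$$

By Lemma 3, the correlations of these increments at separations larger than $20\ell$ have a negligible integral. At smaller separations we use the Cauchy–Schwarz inequality. This gives

$$\|\Delta_sQ\|\prec\tau^{\varepsilon_0}(V\ell^3)^{1/2}\,s/\tau \tag{C7}$$

for $s=s_0$. The triangle inequality extends it to all multiples of $s_0$.

### 3. Overlap with the flux

Let $\mathbf P$ be the total momentum. It is conserved, so $\langle J(t)P_xP_y\rangle=\langle JP_xP_y\rangle=N$. By Eq. (C6),

$$Z=Q-2P_xP_y=\sum_{r_{ab}>\ell}\mathbf p_a\cdot\big[K(\mathbf r_{ab})-K(0)\big]\mathbf p_b .$$

Conditioning $Z$ on a ball retains only the pairs inside it. Let $B_i$ be the ball of diameter $2^i\ell$ about the origin. Then $\langle Z|B_0\rangle=0$ and $\|\langle Z|B_i\rangle\|\le C|B_i|$.

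Put $Y_i=\langle J[\chi](t)|B_i\rangle$. Translation invariance gives

$$\frac{\langle J(t)Z\rangle}{V}=\big\langle J[\chi](t)\,Z\big\rangle=\sum_{i\ge0}\big\langle(Y_{i+1}-Y_i)\,\langle Z|B_{i+1}\rangle\big\rangle,$$

where the sum ends once $B_i$ covers the cell. For $0\le t\le s_0$, Lemma 2 bounds the $i$th term by $C(2^i\ell)^q\exp(-c2^i\tau^{\varepsilon_0})$. The sum is negligible, so for large $\tau$

$$\langle J(t)Q\rangle\ge N\qquad(0\le t\le s_0). \tag{C8}$$

### 4. Conclusion of the proof

Let $\bar J_s=s^{-1}\int_0^sJ(t)\,dt$. By Eq. (C1), $\|\bar J_s\|^2\le2V\mathcal As^{-\beta}$ for $1\le s\le\tau$. Stationarity gives $\langle\bar J_{2s}Q\rangle-\langle\bar J_sQ\rangle=\frac12\langle\bar J_s\,\Delta_{-s}Q\rangle$. Summing over $s=s_0,2s_0,\dots,\tau/2$ and using Eq. (C8), we obtain

$$N\le\|\bar J_\tau\|\,\|Q\|+\frac12\sum_s\|\bar J_s\|\,\|\Delta_sQ\|\prec\tau^{\varepsilon_0}\,V\big(\mathcal A\ell^3\tau^{-\beta}\big)^{1/2}.$$

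The last step uses Eq. (C7), the inequality $\beta\le2$, and the fact that the sum has $O(\ln\tau)$ terms.

Since $\varepsilon_0$ is arbitrary, $\tau^\beta\prec\mathcal A\ell^3$. Inserting the definition of $\ell$ gives

$$\tau^{\beta^2+2\beta-6}\prec\mathcal A^{\,5+\beta}.$$

With $\beta=2-\alpha$, this is Eq. (10). ∎
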